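# A short proof of the Bollobás–Riordan giant component theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bollobás and Riordan determined the component sizes of a random graph with given degrees, with exponentially small error probabilities, assuming only convergence of the degree distribution and its mean. We give a short, self-contained proof of their full theorem. It treats the uniform simple graph and the configuration model simultaneously, and its only tail estimate is Markov's inequality. It uses no sprinkling, martingales, differential equations or continuous-time processes, and no estimate of the probability that a pairing is simple.

## 1. Introduction

### The theorem

Let $\mathbf d=(d_1,\dots,d_n)$ be a sequence of non-negative integers with even sum $2m$, and let $n_i$ be the number of terms equal to $i$. Give each vertex $v\in[n]$ a set of $d_v$ *stubs*. A pairing of the stubs defines a multigraph, and a uniformly random pairing defines the *configuration multigraph* $G^*_{\mathbf d}$ [2]. Let $G_{\mathbf d}$ be a uniformly random simple graph with degree sequence $\mathbf d$. We write $N_k$ for the number of vertices in components of order $k$, and $L_1,L_2$ for the orders of the two largest components.

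Fix a distribution $D$ on the non-negative integers, with $r_i=\mathbb P(D=i)$ and mean $\mu\in(0,\infty)$. Define $D^*$ by $\mathbb P(D^*=i)=q_i=ir_i/\mu$. Let $\mathcal T$ be the random tree in which the root has $D$ children and every other vertex has $D^*-1$ children, all independently. Put

$$
\rho_k=\mathbb P(|\mathcal T|=k),\qquad \rho=\mathbb P(|\mathcal T|=\infty),
$$

$$
d_{\rm conf}(\mathbf d,D)=\max\Bigl\{\frac1n,\ \sum_{i\ge1} i\,\Bigl|\frac{n_i}{n}-r_i\Bigr|\Bigr\}.
$$

**Theorem** (Bollobás and Riordan [3, Theorem 2]). *Let $\varepsilon>0$. The following hold for both $G_{\mathbf d}$ and $G^*_{\mathbf d}$.*

*(i) For each $k\ge1$ there is $\delta>0$ such that $d_{\rm conf}(\mathbf d,D)<\delta$ implies*

$$
\mathbb P\bigl(|N_k-\rho_kn|\ge\varepsilon n\bigr)\le e^{-\delta n}.
$$

*(ii) If $\mathbb P(D\ge3)>0$, there is $\delta>0$ such that $d_{\rm conf}(\mathbf d,D)<\delta$ implies*

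$$
\mathbb P\bigl(|L_1-\rho n|\ge\varepsilon n\bigr)\le e^{-\delta n}
\quad\text{and}\quad
\mathbb P(L_2\ge\varepsilon n)\le e^{-\delta n}.
$$

If $n\to\infty$, $n_i/n\to r_i$ for every $i$, and $2m/n\to\mu$, then $d_{\rm conf}(\mathbf d,D)\to0$ by Scheffé's lemma. So the theorem contains the law of large numbers [3, Theorem 1].

### Previous proofs

Molloy and Reed [10, 11] found the threshold for the giant component and its size. They used differential equations and extra hypotheses, including a bound on the maximum degree.

Janson and Luczak [7] gave a much simpler proof of the law of large numbers for $L_1$ and $L_2$, using an exploration in continuous time. For simple graphs they assume $\sum_v d_v^2=O(n)$, and they note that this is unnecessary for multigraphs. Van der Hofstad [5] derived the law of large numbers for the configuration model from local convergence and a connectivity criterion. Both proofs give convergence in probability rather than exponential bounds. Bhamidi, Budhiraja, Dupuis and Wu [1] proved a large deviation principle for the exploration process of the configuration model.

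The only proof of the full theorem that I know is the one in [3]. It proves concentration of local statistics by a martingale argument and extends this to edge-coloured graphs. It then joins the large components by thinning and sprinkling. Finally, it passes to simple graphs by showing that a pairing is simple with probability $e^{-o(n)}$, using the asymptotic enumeration of graphs with bounded degrees.

### What is new

The contribution of this paper is the proof, which has three steps.

1. **One double count handles both models.** The partner of a stub is almost uniform, even after linearly many pairs have been revealed (Lemma 1). No transfer between the models is needed.
2. **The branching process coupling gives concentration directly.** Applied to a small linear number of random roots, it bounds a moment of linear order. Markov's inequality then gives (i) (Lemma 2).
3. **The giant needs only a one-sided estimate.** Part (i) already bounds $L_1+L_2$ from above, so it suffices to find one large component. For this we need only an upper bound on the probability that an exploration misses a given set (Lemma 3).

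One could instead try to make [7] quantitative and combine it with the local and transfer arguments of [3]. The present proof is simpler than that route too. Steps 1 and 2 replace those two arguments. Step 3 avoids most of the analysis in [7]: we do not estimate the effect of restarting the exploration, locate the end of the giant, or examine later components. Nor do we need separate arguments for the subcritical case or for $r_1=0$.

The underlying ideas have precedents. The exploration is that of Molloy and Reed, and the function $\mu x^2-xg'(x)$ plays the same role in Section 5 as in [7]. Bounding $L_1+L_2$ through small components is classical and is used in [3]. Switching estimates for random graphs go back to McKay [9], and Joos, Perarnau, Rautenbach and Reed [8] used them to explore $G_{\mathbf d}$ directly. Lemma 1 is a crude analogue of the conditional edge estimates of Gao and Ohapkin [4], who suggested using theirs to carry the Molloy–Reed analysis over to simple graphs. Obtaining tail bounds from the probability that many indicators all equal one is the method of [12] and [6]. No result from these papers is used below.

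## 2. Preliminaries

Consider any sequence of degree sequences with $d_{\rm conf}(\mathbf d,D)\to0$, so that $n\to\infty$. All asymptotic notation refers to this sequence. An event holds *with very high probability* (wvhp) if, for some constant $c>0$, it eventually fails with probability at most $e^{-cn}$.

It suffices to prove that each of the three deviations in the theorem is avoided wvhp along every such sequence. Indeed, if one of the bounds failed for every $\delta$, counterexamples for $\delta=1,\frac12,\frac13,\dots$ would form a sequence along which that deviation has probability $e^{-o(n)}$.

The definition of $d_{\rm conf}$ gives

$$
\frac{2m}{n}\to\mu,\qquad
\sum_{i\ge0}\Bigl|\frac{n_i}{n}-r_i\Bigr|\to0,\qquad
\sum_{i\ge1}\Bigl|\frac{in_i}{2m}-q_i\Bigr|\to0. \tag{1}
$$

For $W\subseteq[n]$ write $d(W)=\sum_{v\in W}d_v$. For each fixed $K$,

$$
d(W)\le K|W|+\sum_{i>K}in_i=K|W|+n\sum_{i>K}ir_i+o(n).
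$$

Taking $K$ large, we see that for every $\eta>0$ there is $\gamma>0$ such that, eventually,

$$
|W|\le\gamma n\quad\Longrightarrow\quad d(W)\le\eta n. \tag{2}
$$

In particular, any $o(n)$ vertices have $o(n)$ stubs.

## 3. Partners are almost uniform

Let $\Omega$ be either the set of all pairings or the set of *simple* pairings, those giving a simple graph. Let $\pi$ be uniform on $\Omega$, and write $\pi(h)$ for the partner of a stub $h$. Every simple graph with degree sequence $\mathbf d$ arises from exactly $\prod_v d_v!$ pairings, so the two choices of $\Omega$ give $G^*_{\mathbf d}$ and $G_{\mathbf d}$.

**Lemma 1.** *There is $\kappa=o(n)$ with the following property. Let $P$ be a set of pairs contained in some member of $\Omega$, and let $F$ be the set of stubs not covered by $P$. Then, for all $h\in F$ and $B\subseteq F$,*

$$
\mathbb P\bigl(\pi(h)\in B\mid P\subseteq\pi\bigr)\ge\frac{|B|-\kappa}{|F|}.
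$$

*Proof.* By (2), the maximum degree $\Delta$ is $o(n)$. By (2) again,

$$
\kappa:=2\max\{d(W):|W|\le2\Delta+2\}=o(n).
$$

Consider a pairing with distinct pairs $\{h,h'\}$ and $\{z,z'\}$. To *switch at $z$* is to replace these pairs by $\{h,z\}$ and $\{h',z'\}$. Call $z$ *far* if neither end of the edge $zz'$ is equal or adjacent to an end of the edge $hh'$. This excludes at most $2\Delta+2$ vertices, so all but at most $\kappa$ stubs are far. Switching a simple pairing at a far stub creates no loop or multiple edge. So, in either model, switching at a far stub keeps us in $\Omega$.

Let $\Omega_P=\{\sigma\in\Omega:P\subseteq\sigma\}$. Let $S$ be the set of $(\sigma,z)\in\Omega_P\times F$ such that $z\notin\{h,\sigma(h)\}$ and switching at $z$ gives a pairing $\sigma'\in\Omega$. The switch does not affect $P$, and switching $\sigma'$ at $\sigma(h)$ restores $\sigma$. Thus $(\sigma,z)\mapsto(\sigma',\sigma(h))$ is an involution of $S$ which exchanges $z$ with the partner of $h$. Therefore

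$$
\begin{aligned}
|F|\cdot\#\{\sigma\in\Omega_P:\sigma(h)\in B\}
&\ge\#\{(\sigma,z)\in S:\sigma(h)\in B\}\\
&=\#\{(\sigma,z)\in S:z\in B\}\\
&\ge|\Omega_P|\,(|B|-\kappa).\qquad\square
\end{aligned}
$$

The same switch shows that simple pairings exist once $\kappa<2m$, so $G_{\mathbf d}$ is eventually defined. Take a pairing with the most adjacencies between distinct vertices. If $hh'$ were a loop or a repeated edge, we could switch at a far stub $z$. If $zz'$ is a loop, this gains at least one adjacency and loses none. Otherwise it gains two and loses at most one. Both cases contradict maximality.

Below we reveal $\pi$ one pair at a time. A stub is *free* if its pair has not been revealed. Each step chooses a free stub, using only the history and randomness independent of $\pi$, and reveals its partner. Given the history, $\pi$ is uniform among the members of $\Omega$ containing the revealed pairs. So Lemma 1 applies at every step, with $F$ the set of free stubs. We need no longer distinguish the two models.

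## 4. Small components

**Lemma 2.** *For fixed $k\ge1$ and $\varepsilon>0$, wvhp $|N_k-\rho_kn|<\varepsilon n$.*

*Proof.* Let $A$ be either $\{k\}$ or its complement in $\{1,2,\dots,\infty\}$. Let $X$ count the vertices whose component has order in $A$, and let $p=\mathbb P(|\mathcal T|\in A)$. It suffices to show, for both choices of $A$, that $X<(p+\varepsilon)n$ wvhp.

Let $s=\lceil\beta n\rceil$, where $\beta>0$ is a small constant. We run $s$ successive trials on the same pairing. Trial $j$ first *meets* an independent uniformly random vertex $v_j$. It then searches breadth-first from $v_j$, revealing one pair at a time and meeting the vertex at its other end. The trial is *aborted* if it meets a vertex already met in this or an earlier trial; this may happen at $v_j$ itself. Otherwise it stops when it has exhausted the component of $v_j$ or met $k+1$ vertices.

An unaborted trial explores a tree. The list of degrees it sees determines whether the component of $v_j$ has order in $A$. The same rule, applied to a breadth-first search of $\mathcal T$, determines whether $|\mathcal T|\in A$. In $\mathcal T$ the successive degrees are drawn independently with laws $D,D^*,D^*,\dots$.

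Put $\eta=\varepsilon/(2k+2)$. At any moment, the set $W$ of vertices met so far has size at most $(k+1)s$, and all stubs outside $W$ are free. Given the history, the probability that the next vertex met lies outside $W$ and has degree in a set $I$ is at least

$$
\frac{\sum_{i\in I}n_i-|W|}{n}\ge\mathbb P(D\in I)-\eta
$$

at the start of a trial. At any other step, Lemma 1 shows that it is at least

$$
\frac{\sum_{i\in I}in_i-d(W)-\kappa}{2m}\ge\mathbb P(D^*\in I)-\eta.
$$

By (1) and (2), these inequalities eventually hold for all $I$, provided $\beta$ is small enough.

Thus the outcome of each step, which is either a degree or "abort", is within total variation distance $\eta$ of the corresponding degree in $\mathcal T$. Whatever happened in earlier trials, we can therefore couple trial $j$ step by step with a search of $\mathcal T$, with failure probability at most $(k+1)\eta=\varepsilon/2$. So, with conditional probability at least $1-p-\varepsilon/2$, the trial is unaborted and shows that the order of the component of $v_j$ is not in $A$. Hence

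$$
\mathbb E\bigl[(X/n)^s\bigr]
=\mathbb P(\text{every $v_j$ has component order in }A)
\le(p+\varepsilon/2)^s.
$$

By Markov's inequality,

$$
\mathbb P\bigl(X\ge(p+\varepsilon)n\bigr)\le\Bigl(\frac{p+\varepsilon/2}{p+\varepsilon}\Bigr)^{\beta n}.\qquad\square
$$

## 5. One large component

**Lemma 3.** *If $\mathbb P(D\ge3)>0$ and $\varepsilon>0$ is fixed, then wvhp $L_1>(\rho-\varepsilon)n$.*

*Proof.* Let $g(x)=\sum_ir_ix^i$, so that $g'(x)/\mu$ is the generating function of $D^*-1$. Let $\xi$ be the extinction probability of the branching process with offspring law $D^*-1$. Conditioning on the first generation gives

$$
g'(\xi)=\mu\xi,\qquad \rho=1-g(\xi).
$$

If $\xi=1$, then $\rho=0$ and there is nothing to prove, so suppose $\xi<1$. Since $\mathbb P(D\ge3)>0$, the function $g'$ is strictly convex on $[0,1]$. It agrees with $\mu x$ at $\xi$ and at $1$, so $g'(x)<\mu x$ on $(\xi,1)$. By continuity we can fix $\xi<a<b<1$, and then $0<\eta<\varepsilon/2$, such that

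$$
1-g(a)-\mu(1-b^2)\ge\rho-\varepsilon/2 \tag{3}
$$

and

$$
\mu x^2-xg'(x)\ge2\eta\qquad\text{for }a\le x\le b. \tag{4}
$$

*The exploration.* Start with nothing revealed. Call a vertex *touched* if one of its stubs is in a revealed pair. At each step, reveal the partner of a free stub, chosen at a touched vertex if possible. If this is impossible, choose any free stub and call the step a *restart*. The edges revealed from one restart until just before the next all lie in one component.

Let $U_t$ be the set of untouched vertices after $t$ steps. Put $x_t=\sqrt{1-t/m}$, so that exactly $2mx_t^2$ stubs are then free. Let

$$
t_0=\lceil(1-b^2)m\rceil,\qquad t_1=\lfloor(1-a^2)m\rfloor.
$$

Then $x_t\in[a,b]$ for $t_0\le t\le t_1$, and $x_{t_1}\to a$.

*Few vertices stay untouched.* Fix $W\subseteq[n]$. If $W\subseteq U_j$, all $d(W)$ stubs of $W$ are free. By Lemma 1, whether or not step $j+1$ is a restart, it leaves $W$ untouched with conditional probability at most

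$$
1-\frac{d(W)-\kappa}{2m-2j}\le\exp\Bigl(-\frac{d(W)-\kappa}{2m-2j}\Bigr).
$$

Uniformly for $t\le t_1$, we have $x_t\ge a>0$ and

$$
\sum_{j=0}^{t-1}\frac1{2m-2j}=-\log x_t+O(1/n).
$$

Multiplying over $j<t$, and using $d(W)=O(n)$ and $\kappa=o(n)$, we obtain

$$
\mathbb P(W\subseteq U_t)\le e^{o(n)}\,x_t^{\,d(W)}, \tag{5}
$$

uniformly in $W$ and $t\le t_1$.

Let $s=\lceil\beta n\rceil$ for a new constant $\beta>0$. Let $X_{i,t}$ count the vertices of degree $i$ in $U_t$, and write $y=n_ix_t^i\le n$. Summing (5) over ordered $s$-tuples of distinct vertices of degree $i$ gives

$$
\mathbb E\bigl[X_{i,t}(X_{i,t}-1)\cdots(X_{i,t}-s+1)\bigr]\le e^{o(n)}y^s.
$$

The product is non-negative, and is at least $(y+s)^s$ when $X_{i,t}\ge y+2s$. By Markov's inequality,

$$
\mathbb P(X_{i,t}\ge y+2s)\le e^{o(n)}\Bigl(\frac{y}{y+s}\Bigr)^s\le e^{o(n)}(1+\beta)^{-\beta n}.
$$

Fix $K$ with $\sum_{i>K}ir_i<\eta/2$, and then $\beta$ with $2(K+1)^2\beta<\eta/2$. By a union bound over $O(n)$ events, wvhp

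$$
X_{i,t}\le n_ix_t^i+2s\qquad\text{for all }i\le K\text{ and }t\le t_1.
$$

For $i>K$ use $X_{i,t}\le n_i$. Summing over $i$ with weights $1$ and $i$, and using (1), we find that wvhp, for all $t\le t_1$,

$$
|U_t|\le\bigl(g(x_t)+\eta\bigr)n,\qquad d(U_t)\le\bigl(x_tg'(x_t)+\eta\bigr)n. \tag{6}
$$

*A long stretch without restarts.* Suppose that (6) holds. For $t_0\le t\le t_1$, the number of free stubs at touched vertices is

$$
2mx_t^2-d(U_t)\ge\bigl(\mu x_t^2-x_tg'(x_t)-\eta-o(1)\bigr)n>0,
$$

by (4). So none of the steps $t_0+1,\dots,t_1$ is a restart, and $U_{t_0}\setminus U_{t_1}$ lies in a single component. Each step touches at most two vertices, so $|U_{t_0}|\ge n-2t_0$. By (6) and (3),

$$
L_1\ge n-2t_0-|U_{t_1}|\ge\bigl(1-\mu(1-b^2)-g(a)-\eta-o(1)\bigr)n>(\rho-\varepsilon)n.\qquad\square
$$

## 6. Proof of the theorem

By the reduction in Section 2, Lemma 2 proves (i).

For (ii), choose $k$ with $\rho_1+\dots+\rho_k\ge1-\rho-\varepsilon$. Apply Lemma 2 to $N_1,\dots,N_k$, with $\varepsilon/k$ in place of $\varepsilon$. Then wvhp at most $(\rho+2\varepsilon)n$ vertices lie in components of order greater than $k$, so

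$$
L_1+L_2\le(\rho+2\varepsilon)n+2k.
$$

By Lemma 3, wvhp $L_1>(\rho-\varepsilon)n$. Together these give $|L_1-\rho n|<4\varepsilon n$ and $L_2<4\varepsilon n$ wvhp. Since $\varepsilon$ is arbitrary, (ii) follows. $\square$

## References

[1] S. Bhamidi, A. Budhiraja, P. Dupuis and R. Wu, Large deviation principle for the exploration process of the configuration model, arXiv:1708.01832.

[2] B. Bollobás, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, *European J. Combin.* 1 (1980), 311–316.

[3] B. Bollobás and O. Riordan, An old approach to the giant component problem, *J. Combin. Theory Ser. B* 113 (2015), 236–260; arXiv:1209.3691.

[4] P. Gao and Y. Ohapkin, Subgraph probability of random graphs with specified degrees and applications to chromatic number and connectivity, arXiv:2007.02216.

[5] R. van der Hofstad, The giant in random graphs is almost local, arXiv:2103.11733.

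[6] R. Impagliazzo and V. Kabanets, Constructive proofs of concentration bounds, *Electronic Colloquium on Computational Complexity*, TR10-072 (2010).

[7] S. Janson and M. J. Luczak, A new approach to the giant component problem, *Random Structures Algorithms* 34 (2009), 197–216; arXiv:0707.1786.

[8] F. Joos, G. Perarnau, D. Rautenbach and B. Reed, How to determine if a random graph with a fixed degree sequence has a giant component, *Probab. Theory Related Fields* 170 (2018), 263–310; arXiv:1601.03714.

[9] B. D. McKay, Subgraphs of random graphs with specified degrees, *Congr. Numer.* 33 (1981), 213–223.

[10] M. Molloy and B. Reed, A critical point for random graphs with a given degree sequence, *Random Structures Algorithms* 6 (1995), 161–179.

[11] M. Molloy and B. Reed, The size of the giant component of a random graph with a given degree sequence, *Combin. Probab. Comput.* 7 (1998), 295–305.

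[12] J. P. Schmidt, A. Siegel and A. Srinivasan, Chernoff–Hoeffding bounds for applications with limited independence, *SIAM J. Discrete Math.* 8 (1995), 223–250.
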